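\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathscr E}\def\F{\mathscr F}\def\Q{\mathscr Q}\def\D{\mathscr D}
\def\m{\mathfrak m}\def\PP{{\bf P}}\def\EE{{\bf E}}\def\X{{\bf X}}
\def\R{\mathbb R}\def\1{{\bf 1}}\def\eps{\varepsilon}
\def\wt{\widetilde}\def\wh{\widehat}\def\<{\langle}\def\>{\rangle}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{\large\bf Stability of heat kernel estimates under Feynman--Kac perturbations without Kato class or Green-tightness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a transient symmetric Markov process whose global two-sided heat kernel estimates are stable under Markov perturbations and integrate in time to a quasi-metric kernel. We determine which generalized Feynman--Kac functionals $A$ preserve these estimates, with no Kato class, Green-tightness or Green-boundedness assumption. If $\sup_x\EE_x[\sup_t|A_t|]<\infty$, then $\theta A$ preserves them exactly when its quadratic form is coercive. Otherwise at most one $\theta\ne0$ does. We also treat upper estimates with an arbitrary killing part, and we show that the quasi-metric hypothesis cannot be removed.
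\end{abstract}

\section{Introduction and results}

Consider a locally compact separable metric space $(E,d)$, a Radon measure $\m$ with support $E$, and an irreducible regular Dirichlet form $(\E,\F)$ on $L^2(E;\m)$,
\[
\E(f,f)=\frac12\mu^c_{\<f\>}(E)+\int_{E\times E}(f(x)-f(y))^2J(dxdy).
\]
Let $\X=(X_t,\zeta,\PP_x)$ be its Hunt process and $(N,H)$ a L\'evy system, so that $2J(dxdy)=N(x,dy)\mu_H(dx)$.

{\it We always assume that $J\ll\m\otimes\m$, that $\X$ has no killing inside $E$, and the condition {\bf (AC)}: $P_t(x,\cdot)\ll\m$ for all $t>0$ and $x\in E$. Except in Theorem~\ref{thm:rec}, $\X$ is transient, with Green kernel $R$.}

We write $a\simeq b$ if $C^{-1}b\le a\le Cb$ for a constant $C$. A \emph{Markov perturbation} is a Dirichlet form $(\wt\E,\F)$ on $L^2(E;\wt\m)$, without killing part, whose reference measure, strongly local part and jumping measure are comparable to those of $\E$. Fix non-negative measurable functions $\phi_1(t,x,r)$ and $\phi_2(t,x,r)$. For a kernel $q$, the notation $q\precsim\phi_2$ means that there are $c,C>0$ with $q_t(x,y)\le C\phi_2(t,x,c\,d(x,y))$ for all $t>0$ and a.e.\ $(x,y)$. We define $\phi_1\precsim q$ in the same way. Following Kim, Kim and Kuwae \cite{KKK}, we consider two assumptions.
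\begin{itemize}
\item[{\bf (A.1)}] Every Markov perturbation has a heat kernel $\wt p\precsim\phi_2$.
\item[{\bf (A.2)}] Every Markov perturbation has a heat kernel with $\phi_1\precsim\wt p\precsim\phi_2$.
\end{itemize}

On the perturbation we impose only the standing conditions under which it is defined in \cite{KKK}. Let $F=F_1-F_2$, where $F_i\ge0$ is bounded, symmetric and zero on the diagonal. Let $\mu=\mu_1-\mu_2$, and suppose that $\mu_i$ and $N(F_i)\mu_H$ are smooth in the strict sense. Let $u\in\F_{\rm loc}$ be bounded, finely continuous and strictly quasi-continuous on $E_\partial$, with energy measure $\mu_{\<u\>}$ of Dynkin class. With the Fukushima decomposition $u(X_t)-u(X_0)=M^u_t+N^u_t$, put
\[
A_t=N^u_t+A^\mu_t+\sum_{s\le t}F(X_{s-},X_s),\qquad
P^A_tf(x)=\EE_x[e^{A_t}f(X_t);\,t<\zeta],
\]
and $R^A=\int_0^\infty P^A_t\,dt$. Writing $[u](x,y)=u(x)-u(y)$, set
\begin{gather*}
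\nu_+=\mu_1+N(F_1)\mu_H+\mu_{\<u\>},\qquad \nu_-=\mu_2+N(F_2)\mu_H,\\
\overline\mu=\mu+\tfrac12\mu^c_{\<u\>}+N(e^{F+[u]}-[u]-1)\mu_H,\qquad \overline\mu_1=\overline\mu+\nu_-\ge0.
\end{gather*}
Let $\D$ be the set of bounded, compactly supported $f\in\F\cap L^2(\nu_++\nu_-)$. The quadratic form of $A$ is
\[
\Q(f,f)=\E(f,f)+\E(u,f^2)-\int f^2d\mu-2\int f(x)f(y)(e^{F(x,y)}-1)J(dxdy),\quad f\in\D.
\]
A measure $\nu$ is \emph{Green-bounded} if $R\nu$ is bounded.

Takeda \cite{Ta} characterized the stability of the Li--Yau estimate by a spectral condition, for measures with a tightness property. Gaussian upper bounds were treated by Devyver \cite{De} and by Coulhon, Devyver and Sikora \cite{CDS}, for potentials whose creation part is small at infinity. In the present framework, \cite[Theorem~1.3]{KKK} assumes that
\begin{equation}\label{eq:old}
\mu_1+N(e^{F_1}-1)\mu_H\in S^1_{N\!K_1}(\X),\quad \mu_{\<u\>}\in S^1_{N\!K_\infty}(\X),\quad \nu_-\text{ is Green-bounded}.
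\end{equation}
These two classes consist of Green-bounded measures with a tightness property. They lie in the extended Kato class and the Kato class respectively. Under \eqref{eq:old}, the estimates in {\bf (A.1)} or {\bf (A.2)} pass to the kernel $p^A$ of $P^A_t$ if
\[
\lambda^\Q(\overline\mu_1):=\inf\Big\{\Q(f,f)\Bigm| f\in\mathscr C,\ \int f^2d\overline\mu_1=1\Big\}>0,
\]
where $\mathscr C$ is a special standard core. The converse in that theorem starts from the exact bound $p^A\le Cp$.

Our aim is to solve the stability problem without \eqref{eq:old} or any substitute for it.

\begin{df}
\begin{enumerate}
\item $A$ is \emph{stable} if $P^A_t$ has a kernel with $\phi_1\precsim p^A\precsim\phi_2$. We put $\Theta(A)=\{\theta\in\R\mid\theta A\text{ is stable}\}$.
\item $A$ is \emph{Green-bounded} if $\sup_x\EE_x[A^*]<\infty$, where $A^*=\sup_{t<\zeta}|A_t|$.
\item $\Q$ is \emph{coercive} if $\Q(f,f)\ge c\,\E(f,f)$ on $\D$ for some $c>0$.
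\item A \emph{profile} of $A$ is a Borel function $h\simeq1$ such that $e^{A_t}h(X_t)$ is a c\`adl\`ag local martingale on $[0,\zeta[$ under every $\PP_x$.
\end{enumerate}
\end{df}

A \emph{quasi-metric kernel} is a symmetric, separately continuous function $K:E\times E\to\,]0,\infty]$ such that, for some $\kappa\ge1$,
\begin{equation}\label{eq:3G}
K(x,z)\wedge K(z,y)\le\kappa K(x,y),\qquad x,y,z\in E.
\end{equation}
We use the following conditions on $\phi_1,\phi_2$, for some such $K$.
\begin{itemize}
\item[{\bf (K.1)}] $\int_0^\infty\phi_2(t,x,c\,d(x,y))\,dt\le C_cK(x,y)$ for each $c>0$.
\item[{\bf (K.2)}] {\bf (K.1)} holds, and $\int_0^\infty\phi_1(t,x,c\,d(x,y))\,dt\ge C_c^{-1}K(x,y)$ for each $c>0$.
\end{itemize}
All the upper estimates in the examples of \cite[Section~5]{KKK} satisfy {\bf (K.1)}, and all the two-sided ones satisfy {\bf (K.2)}; see Proposition~\ref{pr:doubling}.

\begin{thm}\label{thm:main}
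Assume {\bf (A.2)} and {\bf (K.2)}.
\begin{enumerate}
\item The following are equivalent: {\rm(a)} $A$ is stable; {\rm(b)} $R^Af\simeq Rf$ a.e., uniformly in $f\ge0$; {\rm(c)} $A$ has a profile.
\item If $A$ is Green-bounded, then $A$ is stable if and only if $\Q$ is coercive. In this case $\Theta(A)$ is an open interval containing $0$.
\item If $A$ is not Green-bounded, then $\Theta(A)$ contains at most one non-zero number.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Assume {\bf (A.2)} and {\bf (K.2)}, and suppose that one of $\nu_+,\nu_-$ is Green-bounded. Then $A$ is stable if and only if both are Green-bounded and $\lambda^\Q(\overline\mu_1)>0$.
\end{cor}

The next result needs no lower estimate.

\begin{thm}\label{thm:upper}
Assume {\bf (A.1)} and {\bf (K.1)}.
\begin{enumerate}
\item Let $K\nu_+$ be bounded and $\nu_-$ arbitrary. Then $P^A_t$ has a kernel $p^A\precsim\phi_2$ if and only if $\Q$ is coercive.
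\item Let $A=A'+A^\nu$, where $A'$ satisfies \eqref{eq:old} and $\nu\ge0$ has bounded potential $K\nu$. If $\lambda^\Q(\overline\mu_1)>0$, then $p^A\precsim\phi_2$, and under {\bf (A.2)} $A$ is stable.
\end{enumerate}
\end{thm}

Since $K\equiv\infty$ always satisfies {\bf (K.1)}, the global estimates of \cite[Theorem~1.3(1),(2)]{KKK} are the case $\nu=0$ of part (2).

Condition {\bf (K.2)} is not assumed in \cite{KKK}, and one would like to have Theorem~\ref{thm:main}(2) under {\bf (A.2)} alone, at least when $\phi_1=\phi_2$. That statement is false.

\begin{thm}\label{thm:counter}
There are a transient conservative process satisfying {\bf (A.2)} with $\phi_1=\phi_2$ and a Green-bounded measure $\mu\ge0$ such that, for $A=A^\mu$, the form $\Q$ is coercive but $p^A\precsim\phi_2$ fails, even on the diagonal.
\end{thm}

\begin{rem}
A profile $h$ gives $p^A_t(x,y)=h(x)h(y)p^h_t(x,y)$, where $p^h$ is the heat kernel of a Markov perturbation (Corollary~\ref{cor:gs}). The transformed process starts from every point and satisfies {\bf (AC)}. So if {\bf (A.2)} is assumed for heat kernels in the strict sense, as in \cite{KKK}, the estimates in Theorem~\ref{thm:main} hold for all $x,y$.
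\end{rem}

Theorem~\ref{thm:main} improves \cite[Theorem~1.3]{KKK} in three ways. First, the spectral criterion holds without Kato or tightness conditions, even when $A_t$ has no limit at $\zeta$ and so has no gauge. Second, the converse starts from the same estimates that the direct part provides. Third, the class of functionals is optimal. Part (3) shows that Green-boundedness is forced by stability at two non-zero coupling constants. The exceptional constant in (3) does occur, and outside the Green-bounded class coercivity is neither necessary nor sufficient (Section~\ref{sec:BM}).

Several ingredients have predecessors. The Doob transform is used as in \cite{Ta,De,KKK}; see also Zhang \cite{Zh} for sign-changing potentials on $\R^d$. Frazier, Nazarov and Verbitsky \cite{FNV} bounded the Neumann series of a quasi-metric kernel in terms of its $L^2$-norm, and Ganguly and Pinchover \cite{GP} applied this to the equivalence of Green functions under one-signed potentials. For $u=0$, $F=0$ and $\mu_2=0$, Corollary~\ref{cor:main} can be obtained from \cite{FNV} and a Doob transform. Lemma~\ref{lem:W} is a version of their bound for kernels that are only dominated by a quasi-metric kernel, and its weight is adapted from their argument. On manifolds, an arbitrary killing part was already allowed in \cite{CDS}. Section~\ref{sec:proofs} borrows from the theory of BMO martingales and weights \cite{DM,Ka}.

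The main step is the following reduction. If $A$ is Green-bounded, then $sA$ has a profile $h$ for small $s>0$. The transform by $h^{1/s}$ turns $A$ into a single \emph{positive} Green-bounded measure acting on a Markov perturbation.

Section~\ref{sec:prelim} contains the ground state transform, and Section~\ref{sec:gauge} treats perturbations by measures. Section~\ref{sec:proofs} proves the positive results. Section~\ref{sec:ex} contains examples, the recurrent case and the proof of Theorem~\ref{thm:counter}. Our terminology is that of \cite{FOT,CF}, and the constants $c,C$ may change from line to line.

\section{Preliminaries and ground state transforms}\label{sec:prelim}

All Markov perturbations have the same exceptional sets, quasi-open sets and smooth measures. Objects attached to $\wt\E$ carry a tilde. In particular, $\wt P^\eta_t$ is the Feynman--Kac semigroup of the additive functional $\wt A^\eta$ whose Revuz measure relative to $\wt\m$ is $\eta$.

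For a quasi-open set $D$, let $\tau_D$ be the exit time, $\F_D=\{f\in\F\mid f=0\text{ q.e.\ off }D\}$ and $\F_{D,b}=\F_D\cap L^\infty$. An \emph{exhaustion} is an increasing sequence of relatively compact quasi-open sets $D_n$ such that $\bigcup_n\F_{D_n}$ is dense in $\F$. Equivalently, $\tau_{D_n}\uparrow\zeta$ a.s.\ for q.e.\ starting point. The termwise intersection of two exhaustions is an exhaustion. A smooth measure $\nu$ is \emph{small on $D$} if $\1_D\nu$ is finite and form bounded with relative bound zero. We use three standard facts, valid for every Markov perturbation.
\begin{itemize}
\item[(F1)] Every smooth measure is small on all members of some exhaustion (take the fine interiors of the nest of Kato sets in \cite{AM2}).
\item[(F2)] If $\eta_1$ is small on $D$ and $\eta_2$ is smooth, the Feynman--Kac semigroup of $\eta=\eta_1-\eta_2$, killed at $\tau_D$, corresponds to the closed form $\wt\E(f,f)-\int f^2d\eta$ on $\F_D\cap L^2(\eta_2)$ \cite{AM1}.
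\item[(F3)] $\int f^2d\nu\le\|\wt R\nu\|_\infty\,\wt\E(f,f)$ for smooth $\nu$ and $f\in\F$ \cite{SV}.
\end{itemize}

For a nearly Borel function $g\simeq1$, define a Markov perturbation on $L^2(g^2\m)$ by
\[
\E^g(f,f)=\frac12\int g^2d\mu^c_{\<f\>}+\int(f(x)-f(y))^2g(x)g(y)e^{F(x,y)}J(dxdy).
\]
We quote the Girsanov transform of \cite{KK}, as stated in \cite[Section~3]{KKK}. There is a positive local martingale multiplicative functional $Y$ on $[0,\zeta[$ with
\begin{equation}\label{eq:Y}
e^{A_t}=e^{u(X_t)-u(X_0)}\,Y_t\,\exp(A^{\overline\mu}_t).
\end{equation}
The transformed process ${\bf Y}$ has Dirichlet form $\E^Y:=\E^{e^{-u}}$, and under ${\bf Y}$ the functional $A^\nu$ has Revuz measure $e^{-2u}\nu$. In particular $P^A_t$ is $\m$-symmetric. The Leibniz rule gives
\begin{equation}\label{eq:QY}
\Q(f,f)=\E^Y(e^uf,e^uf)-\int f^2d\overline\mu,\qquad f\in\D.
\end{equation}
Put $\eta_-=\mu_2+N(e^{F_1+[u]}(1-e^{-F_2}))\mu_H$ and $\eta_+=\overline\mu+\eta_-$. Since $u$ and $F_i$ are bounded, $\eta_\pm\simeq\nu_\pm$.

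\begin{lem}\label{lem:green}
Assume {\bf (A.1)}. Let $\wt\E$ be a Markov perturbation and $\rho$ a smooth measure. Outside a properly exceptional set, the process $\wt\X$ killed by $\wt A^\rho$ has a symmetric Green kernel which is excessive in each variable. Moreover, if a symmetric kernel which is excessive in each variable is at most {\rm(}or at least\/{\rm)} $CK$ a.e., then it is so everywhere outside that set. In particular, there $\wt R\le CK$ under {\bf (K.1)}, and $\wt R\simeq K$ under {\bf (A.2)} and {\bf (K.2)}.
\end{lem}

\begin{proof}
For $x$ outside a null set $Z$, we have $\wt P_t(x,\cdot)\ll\m$ for all rational $t$. Since $\wt P_s\1_Z=0$ q.e., the semigroup property gives {\bf (AC)} outside a properly exceptional set. The Green kernel then exists by the construction in \cite[Lemma~4.2.4]{FOT}. Under {\bf (AC)}, non-empty finely open sets have positive measure. Hence an a.e.\ inequality between finely continuous functions holds everywhere. Apply this in each variable in turn.
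\end{proof}

For $k\simeq1$, let $\wt\E_{[k]}$ be the Markov perturbation obtained from $\wt\E$ by multiplying $\wt\m$ and the local energy measures by $k^2$, and the jumping measure by $k(x)k(y)$.

\begin{lem}\label{lem:gs}
Let $\eta,\sigma$ be signed smooth measures and let $k\simeq1$ be nearly Borel. Suppose that $k(X_t)\exp(\wt A^\eta_t)$ is a c\`adl\`ag $\wt\PP_x$-local martingale on $[0,\zeta[$ for q.e.\ $x$. Put $\wh\E=\wt\E_{[k]}$. Then there is an exhaustion $\{D_n\}$ with $k\F_{D_n,b}=\F_{D_n,b}$ and
\begin{equation}\label{eq:gs}
\wt\E(kf,kf)-\int k^2f^2d\eta=\wh\E(f,f),\qquad f\in\F_{D_n,b}.
\end{equation}
Moreover, $\wt P^{\eta+\sigma}_t(kf)=k\,\wh P^{k^2\sigma}_tf$ a.e.\ for every $f\ge0$.
\end{lem}

\begin{proof}
We drop the tildes. Consider the process killed by $A^{|\eta|}$, and let $w\in\F$ be the $1$-potential, for this process, of a strictly positive bounded $L^2$-function. The process $k(X_t)\exp(-A^{|\eta|}_t)$ is a positive local supermartingale. So $k\wedge nw$ is $1$-supermedian for the killed process and is dominated by $nw$. Therefore $k\wedge nw\in\F$ \cite[Lemma~2.3.2]{FOT}. This function is finely continuous q.e., hence quasi-continuous, and it equals $k$ on $U_n=\{nw>\sup k\}$. Since $w$ is quasi-continuous and positive q.e., $\tau_{U_n}\uparrow\zeta$.

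On $U_n\times U_{2n}^c$ the difference $w(x)-w(y)$ is bounded below by a positive constant, so $J(U_n\times U_{2n}^c)<\infty$. Choose $c_n>0$ so that the smooth measure $\gamma^*=\sum_nc_n\1_{U_n}N(\cdot,U_{2n}^c)\mu_H$ is finite. By (F1) there is an exhaustion with $D_n\subset U_n$ on which $|\eta|+|\sigma|+\gamma^*$ is small.

Fix $n$, and put $D=D_n$, $k'=k\wedge2nw$ and $\gamma(dx)=\1_D(x)\int(k-k')(y)N(x,dy)\,\mu_H(dx)$. Since $k=k'$ on $D$, we have $k\F_{D,b}=\F_{D,b}$. We stop the local martingale $e^{-t}k(X_t)+\int_0^te^{-s}k(X_s)(ds+dA^\eta_s)$ at $\tau_D$. By the quasi-continuity of $w$, the process can leave $D$ into $U_{2n}^c$ only by a jump. The L\'evy system formula therefore gives, for q.e.\ $x$,
\[
k'(x)=\EE_x[e^{-\tau_D}k'(X_{\tau_D})]+R^D_1(\gamma+k\m+k\eta)(x).
\]
The first term is $\E_1$-orthogonal to $\F_D$, and the measures in the second have finite energy on $D$. Hence, for $\psi\in\F_{D,b}$,
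\[
\int\psi k\,d\eta=\E(k',\psi)-\int\psi\,d\gamma
=\frac12\mu^c_{\<k',\psi\>}(E)+\int(k(x)-k(y))(\psi(x)-\psi(y))\,dJ.
\]
Take $\psi=kf^2$. The Leibniz rule and the identity
\[
(ap-bq)^2=(a-b)(ap^2-bq^2)+ab(p-q)^2
\]
give \eqref{eq:gs}.

Thus multiplication by $k$ is a unitary equivalence between the closed forms $\wh\E-k^2\sigma$ and $\E-\eta-\sigma$ on $\F_D$, for both of which $\F_{D,b}$ is a core. By (F2), the last assertion holds for the semigroups killed at $\tau_{D_n}$. Now let $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:gs}
Let $\nu$ be smooth and $g\simeq1$, and suppose that $g(X_t)e^{A_t-A^\nu_t}$ is a c\`adl\`ag local martingale on $[0,\zeta[$. Put $\wh\E=\E^g$. Then $P^A_t(gf)=g\wh P_t^{g^2\nu}f$ a.e.\ for $f\ge0$, and for some exhaustion
\[
\Q(gf,gf)=\E^g(f,f)-\int f^2g^2d\nu,\qquad f\in\F_{D_n,b}.
\]
In particular, under {\bf (A.2)}, if $A$ has a profile then $A$ is stable.
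\end{cor}

\begin{proof}
Put $k=e^ug$. By \eqref{eq:Y}, $k(X_t)\exp(A_t^{\overline\mu-\nu})$ is a local martingale for ${\bf Y}$. Apply Lemma~\ref{lem:gs} to $\E^Y$ with $\eta=e^{-2u}(\overline\mu-\nu)$ and $\sigma=e^{-2u}\nu$. Shrink the exhaustion so that $\nu_\pm(D_n)<\infty$, and use \eqref{eq:QY}.
\end{proof}

\begin{lem}\label{lem:forms}
\begin{enumerate}
\item If $\Q\ge c\,\E$ on the non-negative functions of $\D$ for some $c>0$, then $\Q$ is coercive.
\item If $\sup_t\|P^A_t1\|_\infty<\infty$, then $\Q\ge0$ on $\D$.
\item Let $\nu_+$ be Green-bounded. Then $\Q$ is coercive if and only if $\Q(f,f)\ge\eps\int f^2d\eta_+$ on $\D$ for some $\eps>0$.
\item Let $\nu_+$ and $\nu_-$ be Green-bounded. Then $A$ is Green-bounded, and $\Q$ is coercive if and only if $\lambda^\Q(\overline\mu_1)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Q(f,f)=\Q(f^+,f^+)+\Q(f^-,f^-)+4\int f^+(x)f^-(y)e^{F}dJ$. The same identity holds for $\E$ with $F=0$, and $F$ is bounded.

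(2) By symmetry, $P^A_t$ is bounded on $L^2$ uniformly in $t$. The same is then true of the smaller semigroup of ${\bf Y}$ perturbed by $e^{-2u}(\1_{D_n}\eta_+-\eta_-)$, where $\eta_+$ is small on the exhaustion $\{D_n\}$. By (F2) its form is non-negative. Let $n\to\infty$ and use \eqref{eq:QY}.

(3) By (F3), $\E(e^{\pm u}f,e^{\pm u}f)\le C\E(f,f)+C\int f^2d\mu_{\<u\>}\le C\E(f,f)$. Hence $\E^Y(e^uf,e^uf)\simeq\E(f,f)$. Let $\eta\ge0$ be any Green-bounded measure with $\eta\ge\overline\mu$. By (F3), coercivity gives $\Q(f,f)\ge\eps\int f^2d\eta$. Conversely, this inequality and \eqref{eq:QY} give $\E^Y(e^uf,e^uf)\le(1+\eps^{-1})\Q(f,f)$. Take $\eta=\eta_+$.

(4) Take $\eta=\overline\mu_1$ in the last argument. Here $\Q$ is $\E$-bounded, so it may be tested on any core. Finally,
\[
A^*\le2\|u\|_\infty+\sup_t|M^u_t|+A_\zeta^{\mu_1+\mu_2}+\sum_s(F_1+F_2)(X_{s-},X_s),
\]
and Doob's inequality applies to $M^u$.
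\end{proof}

\section{Analytic characterization of gaugeability without tightness}\label{sec:gauge}

\begin{lem}\label{lem:W}
Let $\nu$ be a $\sigma$-finite measure on a Borel set $E_0\subset E$, with $K\nu$ bounded on $E_0$. Let $T$ be a positive kernel on $E_0$ such that $Tf\le C_0K(f\nu)$ for all $f\ge0$. If $\|T\|_{L^2(\nu)}<1$, then $\sum_{n\ge0}T^n1$ is bounded on $E_0$.
\end{lem}

\begin{proof}
By \eqref{eq:3G}, $K(x,z)K(z,y)\le\kappa K(x,y)(K(x,z)+K(z,y))$. So every power of $T$ satisfies the hypotheses, with another $C_0$. Since $T1$ is bounded, it suffices to treat one such power. We may thus assume $\|T\|_{L^2(\nu)}\le1/(4\sqrt\kappa)$ and, after multiplying $K$ by a constant, $C_0=1$. Put $\Lambda=\sup_{E_0}K\nu$, and choose $\ell>0$ with $\kappa\Lambda e^{-\ell/2}\le1/8$.

Fix $x$ and let $w=K(x,\cdot)$. The measure $w\nu$ has mass at most $\Lambda$. Using quantiles, choose numbers $a_1<\dots<a_p$ with $p\le8\kappa\Lambda$ such that
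\[
(w\nu)(\log w\in I)\le\frac1{8\kappa}\quad\text{for each component $I$ of }\R\setminus\{a_1,\dots,a_p\}.
\]
With $|\cdot|$ denoting Lebesgue measure, put
\[
U=\bigcup_i[a_i-\ell,a_i+\ell],\qquad b=\exp\bigl(-\bigl|U\cap\,]-\infty,\log w]\bigr|\bigr),\qquad v=bw.
\]
Then $e^{-2p\ell}\le b\le1$. As functions of $w$, $b$ is non-increasing and $v$ is non-decreasing.

The norm of $T$ on $L^2(v\nu)$ is the norm on $L^2(\nu)$ of the kernel $S(y,dz)=(v(y)/v(z))^{1/2}T(y,dz)$. The part of $S$ on $\{v(y)\le\kappa v(z)\}$ has norm at most $1/4$. If $v(y)>\kappa v(z)$, then $w(y)>\kappa w(z)$, and \eqref{eq:3G} forces $K(y,z)\le\kappa w(z)$. On this set,
\[
S(y,dz)\le\kappa\Bigl(\frac{b(y)}{b(z)}\Bigr)^{1/2}(w(y)w(z))^{1/2}\,\nu(dz),\qquad b(y)\le b(z).
\]
Consider first the pairs for which $\log w(y)$ and $\log w(z)$ lie in the same component $I$. Their contribution is dominated by an orthogonal sum of rank one operators, each of norm at most $1/8$. For the remaining pairs, $[\log w(z),\log w(y)]$ contains some $a_i$. It is not contained in $[a_i-\ell,a_i+\ell]$, because $v(y)\ne v(z)$. Hence $b(y)/b(z)\le e^{-\ell}$, and this part has norm at most $\kappa e^{-\ell/2}\Lambda\le1/8$.

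Therefore $\|T\|_{L^2(v\nu)}\le1/2$, and
\[
T^{n+1}1(x)\le\int(T^n1)\,w\,d\nu\le e^{2p\ell}\int(T^n1)\,v\,d\nu\le e^{16\kappa\Lambda\ell}\,2^{-n}\Lambda.\qedhere
\]
\end{proof}

\begin{pr}\label{pr:gauge}
Assume {\bf (A.1)} and {\bf (K.1)}. Let $\wt\E$ be a Markov perturbation, and let $\nu,\rho$ be smooth measures with $K\nu$ bounded q.e. The following are equivalent.
\begin{enumerate}
\item For some $\eps>0$, $\wt\E(f,f)+\int f^2d\rho\ge(1+\eps)\int f^2d\nu$ on $\F\cap L^2(\rho)$.
\item For some $k\simeq1$ and $\wh\E=\wt\E_{[k]}$, we have $\wt P^{\nu-\rho}_t(kf)\le k\wh P_tf$ a.e.\ for $f\ge0$, with equality if $\rho=0$.
\item $\wt P_t^{\nu-\rho}$ has a kernel $\precsim\phi_2$.
\end{enumerate}
\end{pr}

\begin{proof}
We work outside a properly exceptional set. Let $G\le CK$ be the Green kernel of $\wt\X$ killed by $\wt A^\rho$ (Lemma~\ref{lem:green}), and put
\[
Tf(x)=G(f\nu)(x)=\wt\EE_x\int_0^\zeta e^{-\wt A^\rho_t}f(X_t)\,d\wt A^\nu_t.
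\]
This is the Green operator of the trace of $\wt\E+\rho$ on $L^2(\nu)$ \cite[Section~5.2]{CF}. Hence (1) is equivalent to $\|T\|_{L^2(\nu)}<1$.

(1)$\Rightarrow$(2). By Lemma~\ref{lem:W}, $k=\sum_nT^n1$ is bounded, and $k=1+Tk\ge1$. Thus
\[
e^{-\wt A^\rho_t}(k-1)(X_t)+\int_0^te^{-\wt A^\rho_s}k(X_s)\,d\wt A^\nu_s
\]
is a martingale. Integration by parts shows that $k(X_t)\exp(\wt A^\eta_t)$ is a local martingale for $\eta=\nu-(1-1/k)\rho$. Apply Lemma~\ref{lem:gs} with $\sigma=-\rho/k$.

(2)$\Rightarrow$(3) follows from {\bf (A.1)}.

(3)$\Rightarrow$(1). Expanding $\exp(\wt A_t^\nu)$, we see that $\int_0^\infty\wt P^{\nu-\rho}_tdt$ has the kernel $G'(x,y)=\sum_nT^n(G(\cdot,y))(x)$. This kernel is symmetric and excessive in each variable for the killed process. By {\bf (K.1)} and Lemma~\ref{lem:green}, $G'\le CK$ everywhere. So $k=\sum_nT^n1=1+G'\nu$ is bounded, and $Tk=k-1\le(1-1/\sup k)\,k$. Schur's test gives $\|T\|_{L^2(\nu)}<1$.
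\end{proof}

\begin{cor}\label{cor:reduce}
Assume {\bf (A.1)} and {\bf (K.1)}. Let $g,\nu$ be as in Corollary~\ref{cor:gs}, with $K\nu$ bounded q.e. If $\Q$ is coercive, then $p^A\precsim\phi_2$, and under {\bf (A.2)} $A$ is stable.
\end{cor}

\begin{proof}
Since $R\nu\le CK\nu$ q.e., (F3) gives, for $f\in\F_{D_n,b}$,
\[
\E^g(f,f)-\int f^2g^2d\nu=\Q(gf,gf)\ge c\,\E(gf,gf)\ge\eps\int f^2g^2d\nu.
\]
The inequality between the outer terms extends to $\F$ by density. Apply Proposition~\ref{pr:gauge} to $\E^g$, the measure $g^2\nu$ and $\rho=0$. With $h=gk$ we obtain $p^A_t(x,y)=h(x)h(y)p^h_t(x,y)$ a.e., where $p^h$ is the heat kernel of $\E^h$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:upper}}\label{sec:proofs}

We begin with four lemmas. Take relatively compact open sets $O_n\uparrow E$, and put
\[
\tau_n=\inf\{t\ge0\mid X_t\notin O_n\},\qquad S_n=n\wedge\tau_n\wedge\inf\{t\mid|A_t|>n\}.
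\]
Since there is no killing inside $E$, we have $S_n<\zeta$ and $S_n\uparrow\zeta$. Also $|A|\le n+\|F\|_\infty$ on $[0,S_n]$. Let $\mathscr T$ be the set of stopping times that are dominated by some $S_n$.

\begin{lem}\label{lem:limit}
Let $h_n\ge0$ be uniformly bounded and universally measurable, with $\liminf_nh_n\ge c>0$ a.e. Suppose that
\begin{equation}\label{eq:defect}
h_n(x)-\EE_x[e^{A_\tau}h_n(X_\tau)]\longrightarrow0\qquad\text{for all }x\in E,\ \tau\in\mathscr T.
\end{equation}
Then $A$ has a profile.
\end{lem}

\begin{proof}
By weak compactness and Mazur's lemma, we may replace $h_n$ by convex combinations of $h_n,h_{n+1},\dots$ which converge a.e.\ to a Borel function $h_0\simeq1$. This preserves \eqref{eq:defect}. Let $x\in O_l$ and take $\tau=t\wedge S_l$. By {\bf (AC)}, $P_th_n(x)\to P_th_0(x)$, and so
\[
\limsup_n|h_n(x)-P_th_0(x)|\le C\,\EE_x\bigl|e^{A_{t\wedge S_l}}-1\bigr|+C\,\PP_x(S_l\le t).
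\]
The right side tends to $0$ as $t\downarrow0$. Hence $h=\lim_nh_n=\lim_{t\downarrow0}P_th_0$ exists everywhere, is Borel, and satisfies $h\simeq1$.

Put $Z_t=e^{A_{t\wedge S_l}}h(X_{t\wedge S_l})$. By \eqref{eq:defect} and bounded convergence, $\EE_x[Z_\tau]=h(x)$ for every stopping time $\tau\le\infty$. It follows that $Z_\tau=\EE_x[Z_\infty\mid\mathcal F_\tau]$. Since $Z$ is optional, the section theorem shows that it is a c\`adl\`ag martingale.
\end{proof}

\begin{lem}\label{lem:RA}
If $R^Af\simeq Rf$ a.e., uniformly in $f\ge0$, then $A$ has a profile.
\end{lem}

\begin{proof}
Let $Rf$ be bounded and $x\in O_l$. The Markov property gives
\[
\EE_x\Bigl[\int_t^\zeta e^{A_s}f(X_s)ds;\,t<S_l\Bigr]=\EE_x[e^{A_t}R^Af(X_t);\,t<S_l].
\]
As $t\downarrow0$, the left side increases to $R^Af(x)$. By {\bf (AC)}, the right side is comparable to $\EE_x[e^{A_t}Rf(X_t);t<S_l]$, which tends to $Rf(x)$. So $R^Af\simeq Rf$ everywhere.

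By transience there are $f_n\ge0$ with $Rf_n\uparrow1$ on $E$ \cite{Ge}. Put $h_n=R^Af_n$. For $\tau\in\mathscr T$, the difference in \eqref{eq:defect} equals
\[
\EE_x\int_0^\tau e^{A_s}f_n(X_s)ds\le C_\tau\bigl(Rf_n(x)-\EE_x[Rf_n(X_\tau)]\bigr).
\]
This tends to $0$ because $\tau<\zeta$. Lemma~\ref{lem:limit} applies.
\end{proof}

Let $h$ be a profile of $\theta A$. The multiplicative functional $e^{\theta A_t}h(X_t)/h(X_0)$ defines a strong Markov process $(X_t,\PP^h_x)$, and its value at a stopping time $\tau$ is the density of $\PP^h_x$ on $\mathcal F_\tau\cap\{\tau<\zeta\}$ \cite[\S62]{Sh}. At $S_n$ this density has mean one, so $S_n<\zeta$ and $S_n\uparrow\zeta$ hold $\PP^h_x$-a.s. On $\{\sup_{t\le S_n}|A_t|\le\ell\}$ it is bounded above and below, uniformly in $n$. Hence, for each fixed $\ell$,
\begin{equation}\label{eq:tilt}
\PP^h_x(A^*\le\ell)\simeq\PP_x(A^*\le\ell),\qquad x\in E.
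\end{equation}
The choice $\theta=0$, $h=1$ gives $\PP_x$ itself. The next lemma is the usual John--Nirenberg argument.

\begin{lem}\label{lem:JN}
Let $h$ be a profile of $\theta A$. The following are equivalent: {\rm(a)} $A$ is Green-bounded; {\rm(b)} $\inf_x\PP^h_x(A^*\le\ell)>0$ for some $\ell$; {\rm(c)} $\sup_x\EE^h_x[e^{sA^*}]\le2$ for some $s>0$.
\end{lem}

\begin{proof}
Suppose that the infimum in (b) is $\delta>0$. The jumps of $A$ are bounded by $\|F\|_\infty$, so the strong Markov property gives
\[
\PP_x^h\bigl(A^*>n(\ell+\|F\|_\infty)\bigr)\le(1-\delta)^n.
\]
This proves (c). Chebyshev's inequality gives the converse. For $\theta=0$ and $h=1$, clearly (c)$\Rightarrow$(a)$\Rightarrow$(b). Finally, (b) does not depend on $(\theta,h)$, by \eqref{eq:tilt}.
\end{proof}

\begin{lem}\label{lem:key}
If $A$ is Green-bounded, then there are a Borel function $g\simeq1$ and a Green-bounded smooth measure $\nu\ge0$ such that $g(X_t)e^{A_t-A^\nu_t}$ is a c\`adl\`ag local martingale on $[0,\zeta[$.
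\end{lem}

\begin{proof}
Choose $s\in\,]0,1[$ with $\sup_x\EE_x[e^{2sA^*}]\le2$. The functions $v_n(t,x)=\EE_x[e^{sA_{t\wedge\tau_n}}]$ take values in $[1/2,2]$. If $\tau\le S_l$ and $n,t\ge l$, then
\[
v_n(t,x)=\EE_x[e^{sA_\tau}v_n(t-\tau,X_\tau)].
\]
Since $\tau\le l$, the averages $h_n=n^{-1}\int_n^{2n}v_n(t,\cdot)\,dt$ satisfy \eqref{eq:defect} for $sA$, with error $O(1/n)$. The proof of Lemma~\ref{lem:limit}, with the same times $S_l$, gives a profile $h$ of $sA$.

Put $L_t=e^{sA_t}h(X_t)/h(X_0)$. It lies between $ce^{-sA^*}$ and $Ce^{sA^*}$. Extended by its limit at $\zeta$, it is a positive square integrable martingale. Let $M=\int L_-^{-1}dL$, and note that $1+\Delta M\simeq1$. With $q=1/s>1$, It\^o's formula gives
\[
d(L^q)=L_-^q\,(q\,dM+dB),\qquad\log L=M-W,
\]
where
\begin{align*}
B_t&=\tfrac12q(q-1)\<M^c\>_t+\sum_{r\le t}\bigl((1+\Delta M_r)^q-1-q\Delta M_r\bigr),\\
W_t&=\tfrac12\<M^c\>_t+\sum_{r\le t}\bigl(\Delta M_r-\log(1+\Delta M_r)\bigr).
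\end{align*}
Both processes are increasing, and $B\le CW$ because $1+\Delta M\simeq1$. On $[0,S_n]$ the process $L$ is bounded above and below, so $M$ stopped at $S_n$ is a martingale. Therefore
\begin{equation}\label{eq:W}
\EE_x[W_\zeta]=\lim_n\EE_x[-\log L_{S_n}]\le s\,\EE_x[A^*]+C,
\end{equation}
which is bounded in $x$.

By \cite[Section~3]{CJPS}, the processes $M,B,W$ and the compensator of $B$ can be chosen as additive functionals independent of $x$. This compensator is continuous, since martingales of a Hunt process jump only at totally inaccessible times. It thus equals $A^\nu$ for a smooth measure $\nu$, which is Green-bounded by \eqref{eq:W}. Finally, $L^qe^{-A^\nu}$ is a local martingale, and $L_t^q=e^{A_t}g(X_t)/g(X_0)$ with $g=h^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Integration in time and {\bf (K.2)} give (a)$\Rightarrow$(b). Lemma~\ref{lem:RA} gives (b)$\Rightarrow$(c), and Corollary~\ref{cor:gs} gives (c)$\Rightarrow$(a).

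(2) Take $g,\nu$ from Lemma~\ref{lem:key}. By Lemma~\ref{lem:green}, $K\nu\simeq R\nu$ is bounded q.e. If $\Q$ is coercive, then $A$ is stable by Corollary~\ref{cor:reduce}. The same applies to each $\theta A$, whose form we denote by $\Q^\theta$.

Conversely, let $\theta\in\Theta(A)$ and let $h$ be a profile of $\theta A$. By Lemma~\ref{lem:JN}, there is $s>0$ such that
\[
P_t^{(\theta\pm s)A}1(x)\le C\,\EE^h_x[e^{sA^*}]\le2C\qquad\text{for all }t,x.
\]
So $\Q^{\theta\pm s}\ge0$ by Lemma~\ref{lem:forms}(2). For $f\ge0$, the function $\theta'\mapsto\Q^{\theta'}(f,f)$ is concave and equals $\E(f,f)$ at $0$. Hence
\[
\Q^{a(\theta\pm s)}(f,f)\ge(1-a)\,\E(f,f),\qquad0\le a<1.
\]
By Lemma~\ref{lem:forms}(1), all these forms are coercive. The numbers $a(\theta\pm s)$ cover a neighborhood of $\theta$ and the segment from $0$ to $\theta$. Thus $\Q^\theta$ is coercive, and $\Theta(A)$ is an open interval.

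(3) Suppose that $\Theta(A)$ contains two non-zero numbers. Together with $0$ they give $\theta_1<\theta_2<\theta_3$ such that each $\theta_iA$ has a profile. Then $\EE_x[e^{\theta_iA_\tau}]\le C$ for all $x$ and $\tau\in\mathscr T$. Let $h$ be a profile of $\theta_2A$ and $\eps=(\theta_2-\theta_1)\wedge(\theta_3-\theta_2)$. We get
\[
\EE^h_x[e^{\eps|A_\tau|}]\le C\,\EE_x[e^{\theta_1A_\tau}+e^{\theta_3A_\tau}]\le C.
\]
Take $\tau=S_n\wedge\inf\{t\mid|A_t|>\ell\}$ and let $n\to\infty$. This gives $\PP^h_x(A^*>\ell)\le Ce^{-\eps\ell}$. By Lemma~\ref{lem:JN}, $A$ is Green-bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If both measures are Green-bounded, apply Lemma~\ref{lem:forms}(4) and Theorem~\ref{thm:main}(2). It remains to show that stability forces both to be Green-bounded.

Let $h$ be a profile of $A$ and $k=e^uh$. By \eqref{eq:Y}, $k(X_t)+\int_0^tk(X_s)\,d(A^{\eta_+}_s-A^{\eta_-}_s)$ is a local martingale for ${\bf Y}$. Localizing and taking expectations, we obtain
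\[
\EE^Y_x[A_\zeta^{\eta_\pm}]\le C+C\,\EE^Y_x[A_\zeta^{\eta_\mp}].
\]
By Lemma~\ref{lem:green}, $\EE^Y_x[A_\zeta^{\eta_\pm}]\simeq K\nu_\pm(x)\simeq R\nu_\pm(x)$ for q.e.\ $x$. So both potentials $R\nu_\pm$ are bounded q.e., and hence everywhere by {\bf (AC)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(1) Apply Proposition~\ref{pr:gauge} to $\E^Y$ with $\nu=e^{-2u}\eta_+$ and $\rho=e^{-2u}\eta_-$. By \eqref{eq:Y}, its condition (3) says that $p^A\precsim\phi_2$. The measure $\nu_+$ is Green-bounded by Lemma~\ref{lem:green}, and $e^u\D=\D$ is dense in $\F\cap L^2(\rho)$. So by \eqref{eq:QY} and Lemma~\ref{lem:forms}(3), its condition (1) says that $\Q$ is coercive.

(2) By Lemma~\ref{lem:forms}(4), $\Q$ is coercive, and hence so is the larger form $\Q'$ of $A'$. The same lemma gives $\lambda^{\Q'}(\overline\mu_1')>0$. Under \eqref{eq:old}, this is equivalent to the boundedness of $g(x)=\EE_x[e^{A'_\zeta}]$ \cite[Theorem~3.3]{KKK}. Since $A'$ is Green-bounded, Jensen's inequality gives $\inf g>0$. By the strong Markov property and Lemma~\ref{lem:limit} with $h_n=g$, the functional $A'=A-A^\nu$ has a profile. Now apply Corollary~\ref{cor:reduce}.
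\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Brownian motion in $\R^3$}\label{sec:BM}

Here {\bf (A.2)} holds with Gaussian $\phi_1=\phi_2$, and {\bf (K.2)} holds with $K(x,y)=R(x,y)=(2\pi|x-y|)^{-1}$. Let $A_t=\int_0^tV(X_s)\,ds$.

\smallskip
(a) \emph{Beyond the extended Kato class.} Let $V=\sum_{j\ge1}4^j\1_{B(4^je_1,2^{-j})}$. The potential of each summand has maximum $1$. The balls are at distance at least $11$ from each other, and $\int V=4\pi/3$. Hence $RV\le1+2/33$. The critical coupling of one summand is $\pi^2/8$, so $f\mapsto R(fV)$ has norm at most $8/\pi^2+2/33<8/9$ on $L^2(Vdx)$. Thus $\theta A$ is stable for all $\theta\le9/8$. For $\theta\ge1$, scaling shows that $\theta V$ is not of extended Kato class.

\smallskip
(b) \emph{No gauge.} Let $V=\frac12\Delta v$ with $v(x)=\sin\log\log(10+|x|^2)$. Then $|\nabla v|^2dx$ is Green-bounded and $A_t=v(X_t)-v(X_0)-M^v_t$. So $A$ is Green-bounded, and Theorem~\ref{thm:main}(2) applies. However, $A_t$ has no limit as $t\to\infty$.

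\smallskip
(c) \emph{The exceptional coupling.} Let $h(x)=2+\sin x_1$ and $V=-\Delta h/(2h)$. Then $h$ is a profile. By the ergodic theorem, $A_t/t$ converges to the mean of $-|\nabla h|^2/(2h^2)$ over a period, which is negative. So $A$ is not Green-bounded and $\Theta(A)=\{0,1\}$. Moreover, $\Q$ is not coercive. Indeed, for $0\ne f\in C_0^\infty$ and $f_r=f(\cdot/r)$, we have $\Q(hf_r,hf_r)=O(r)$ and $\E(hf_r,hf_r)\simeq r^3$ as $r\to\infty$.

In the other direction, $V=\theta(1+|x|^2)^{-1}$ with $0<\theta<1/8$ gives a coercive form by Hardy's inequality, but $A$ is not stable by Corollary~\ref{cor:main}.

\subsection{Diffusions and jump processes on doubling spaces}

Put $V(x,r)=\m(B(x,r))$ and assume $V(x,2r)\le CV(x,r)<\infty$. Let $\varphi$ be an increasing homeomorphism of $[0,\infty[$ with $\varphi^{-1}(2t)\le C\varphi^{-1}(t)$. Consider the conditions
\begin{align}
\phi_2(t,x,r)&\le C/V(x,r\vee\varphi^{-1}(t)),\label{eq:U}\\
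\phi_1(t,x,r)&\ge c/V(x,\varphi^{-1}(t))\qquad\text{for }r\le\eps\varphi^{-1}(t).\label{eq:L}
\end{align}
They are satisfied by the Gaussian, sub-Gaussian, stable-like, mixed and tempered bounds of \cite[Section~5]{KKK}.

\begin{pr}\label{pr:doubling}
Condition \eqref{eq:U} implies {\bf (K.1)}. Conditions \eqref{eq:U} and \eqref{eq:L} together imply {\bf (K.2)}.
\end{pr}

\begin{proof}
Put
\[
\Psi(x,r)=\int_{\varphi(r)}^\infty\frac{dt}{V(x,\varphi^{-1}(t))},\qquad K(x,y)=\Psi(x,d(x,y))+\Psi(y,d(x,y)).
\]
Integrating over $[\varphi(r),2\varphi(r)]$ gives $\Psi(x,r)\ge c\varphi(r)/V(x,r)$. Hence
\[
\Psi(x,r)\le\Psi(x,2r)+\varphi(2r)/V(x,r)\le C\Psi(x,2r).
\]
By volume doubling, the two terms of $K$ are comparable. These two facts give \eqref{eq:3G}. At a given point, $V(\cdot,r)$ is continuous for all but countably many $r$. So $K$ is separately continuous, by dominated convergence where it is finite and by Fatou's lemma elsewhere. Finally, \eqref{eq:U} gives $\int_0^\infty\phi_2(t,x,r)\,dt\le C\Psi(x,r)$, and \eqref{eq:L} gives $\int_0^\infty\phi_1(t,x,r)\,dt\ge c\Psi(x,r/\eps)$.
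\end{proof}

In this setting the recurrent case can be settled as well.

\begin{thm}\label{thm:rec}
Let $\X$ be recurrent, and assume {\bf (A.2)}, \eqref{eq:U} and \eqref{eq:L}. Then $A$ is stable if and only if it has a profile. Unless $A\equiv0$ $\PP_\m$-a.s., $\Theta(A)$ contains at most one non-zero number.
\end{thm}

\begin{proof}
Corollary~\ref{cor:gs} and Lemmas~\ref{lem:limit}, \ref{lem:JN} and \ref{lem:key} do not use transience. Let $A$ be stable. Fix $o\in E$ and a small $\delta>0$, and put $B_n=B(o,\delta\varphi^{-1}(n))$ and $v_n(t,\cdot)=P^A_t\1_{B_n}$. By symmetry and \eqref{eq:U}, $v_n(t,\cdot)\le C$ a.e.\ for $t>n/2$. This bound holds everywhere, by the first argument in the proof of Lemma~\ref{lem:RA}. By \eqref{eq:L}, $v_n(t,\cdot)\ge c$ a.e.\ on $B_n$ for $n\le t\le2n$. As in Lemma~\ref{lem:key}, the averages $n^{-1}\int_n^{2n}v_n(t,\cdot)\,dt$ satisfy \eqref{eq:defect}. So $A$ has a profile. The converse is Corollary~\ref{cor:gs}.

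If $\Theta(A)$ contains two non-zero numbers, the proof of Theorem~\ref{thm:main}(3) shows that $A$ is Green-bounded. By recurrence, the bounded excessive function \eqref{eq:W} is constant. Hence $W=0$, $M=0$ and $e^{sA_t}=h(X_0)/h(X_t)$. Since $P_t$ and $P_t^{sA}$ are both $\m$-symmetric, $h(X_t)=h(X_0)$ $\PP_\m$-a.s. Thus $A\equiv0$.
\end{proof}

\subsection{A Markov chain on a comb}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $E=\{(k,j)\in\mathbb Z^2\mid0\le k\le j\}$, with the discrete metric and $\m(\{(k,j)\})=4^j$. Put $s_k=(k,k)$. Join $s_k$ to $s_{k+1}$ with conductance $2^k$; these edges form the spine. Join $(k,j)$ to $(k,j+1)$ with conductance $2^j$; these edges form the $k$-th tooth. Let $\E(f,f)=\sum c_{xy}(f(x)-f(y))^2$, summed over the edges. The jump rates are bounded, so the chain is conservative. For $x=(k,j)$ put
\[
\phi_1(t,x,r)=\phi_2(t,x,r)=(t+2^j)^{-2}\,\1_{[0,1[}(r).
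\]
For a finitely supported sequence $(f_j)$, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{eq:hardy}
\sum_{j\ge k}2^j(f_j-f_{j+1})^2\ge\gamma\sum_{j\ge k}2^jf_j^2,\qquad\gamma=(1-2^{-1/2})^2.
\end{equation}

\emph{Verification of {\bf (A.2)}.} It suffices to show that every Markov perturbation satisfies
\[
\wt p_t(x,y)\le C(t+2^j)^{-2},\qquad\wt p_t(x,x)\ge c(t+2^j)^{-2}.
\]
Applying \eqref{eq:hardy} on each tooth gives $\|f\|_{L^4(\m)}^2\le\sum2^jf(k,j)^2\le C\wt\E(f,f)$. So the chain is transient, and $\wt p_t\le Ct^{-2}$ by Varopoulos' theorem \cite{Va}. Together with $\wt p_t(x,y)\le1/\wt\m(\{x\})$, this is the upper bound.

The effective conductance from $x$ to infinity along its tooth is comparable to $2^j$, as is the total conductance at $x$. Hence, with probability at least some $c_0>0$, the chain started at $x$ stays in $\{(k,i)\mid i\ge j\}$ forever. To pass above a level $l\ge j$, it must first leave $(k,l)$, where the jump rate is at most $C2^{-l}$. Choose $l\ge j$ with $2^l\simeq t+2^j$ and $C2^{-l}t\le c_0/2$. Then $B=\{(k,i)\mid j\le i\le l\}$ satisfies $\wt P_t(x,B)\ge c_0/2$. By the Cauchy--Schwarz inequality,
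\[
\wt p_{2t}(x,x)\ge\wt P_t(x,B)^2/\wt\m(B)\ge c\,4^{-l},
\]
which is the lower bound.

\emph{The perturbation.} Let $\nu=\sum_k2^k\delta_{s_k}$ and $\mu=\theta\nu$, with $\frac12<\theta<\frac12+\gamma$. The function $w(k,j)=2^{k-j}$ satisfies $\sum_yc_{xy}(w(x)-w(y))=\frac12\nu(\{x\})$. So $R\nu\le2w\le2$, and $\mu$ is Green-bounded. The energy of $f\in\D$ on the $k$-th tooth is at least $2^{k-1}f(s_k)^2$. Adding \eqref{eq:hardy} for the spine gives $\E(f,f)\ge(\frac12+\gamma)\int f^2d\nu$. Hence $\Q$ is coercive.

Suppose that $p^A_t(x,x)\le C(t+2^j)^{-2}$. Then $p_t^A(s_0,x)\le C(t+1)^{-1}(t+2^j)^{-1}$ by the Cauchy--Schwarz inequality, so $v=R^A(s_0,\cdot)$ satisfies $v(k,j)\le C(1+j)2^{-j}$. The resolvent equation reads
\[
\sum_yc_{xy}(v(x)-v(y))=\1_{\{s_0\}}(x)+\theta v(x)\nu(\{x\}).
\]
Thus $v$ is harmonic along each tooth and tends to zero there, so $v(k,j)=2^{k-j}v(s_k)$. Put $\Sigma_n=\sum_{k\le n}2^kv(s_k)>0$. Summing the equation over $s_0,\dots,s_n$ gives
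\[
\tfrac12\Sigma_n+2^n\bigl(v(s_n)-v(s_{n+1})\bigr)=1+\theta\Sigma_n.
\]
Therefore $\Sigma_n-\Sigma_{n-1}=2^nv(s_n)\ge(\theta-\frac12)\Sigma_n$, and $\Sigma_n$ grows exponentially. This contradicts $\Sigma_n=O(n^2)$.
\end{proof}

\end{document}
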